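\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,esint}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\les}{\lesssim}
\newcommand{\ges}{\gtrsim}
\newcommand{\Dat}{\mathfrak{D}}
\newcommand{\M}{\mathcal{M}}
\DeclareMathOperator{\spt}{Spt}
\DeclareMathOperator{\Var}{Var}
\newcommand{\step}[2]{\medskip\noindent\textbf{Step #1.} \emph{#2}}

\title[Concentration in the matching problem via potentials]{Concentration and higher integrability in the matching problem via Kantorovich potentials}
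\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Two independent samples of $L^d$ uniform points on the torus of side $L$ and dimension $d\ge3$ are matched so as to minimize the sum of the $p$-th powers of the distances. We give a short elementary proof that the cost per point has variance $O(L^{2-d})$ for every $p\ge1$. Goldman, Koch and Trevisan obtained this bound for $p\ge2$, with an additional power of $\log L$, from a large-scale regularity theory. Our proof needs no regularity theory: a truncation argument bounds the oscillation of the Kantorovich potentials, and the Efron--Stein inequality does the rest. By a separate argument we show that for $p>1$ all moments of the displacement are bounded uniformly in $L$, which removes the logarithm from their second theorem as well.
\end{abstract}
\maketitle

\section{Introduction}\label{sec:intro}

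Fix $d\ge3$ and $L\ge2$ such that $n=L^d$ is an integer. Draw $2n$ independent uniform points $X_1,\dots,X_n,Y_1,\dots,Y_n$ on $\T_L=(\R/L\Z)^d$, and put $\lambda=\sum_i\delta_{X_i}$ and $\mu=\sum_j\delta_{Y_j}$. Writing $|x-y|$ for the distance on $\T_L$, the matching cost per point is
\[
F_{L,p}=\frac1nW_p^p(\lambda,\mu)=\frac1n\min_{\sigma\in\mathfrak S_n}\sum_{i=1}^n|X_i-Y_{\sigma(i)}|^p .
\]
Its mean is of order one for each $p\ge1$, see \cite{GT} and the references there. The main purpose of this note is to give a short proof of the following bound on its fluctuations.

\begin{theorem}\label{thm:concentration}
For $d\ge3$ and $p\ge1$ there is $C=C(d,p)$ such that, whenever $L\ge2$ and $L^d\in\N$,
\[
\Var(F_{L,p})\le CL^{2-d}.
\]
Consequently $\PP[|F_{L,p}-\EE F_{L,p}|\ge t]\le Ct^{-2}L^{2-d}$ for all $t>0$.
\end{theorem}

Concentration of $F_{L,p}$ was first known for $p<d$, see \cite{GT}, and was extended to $p<d^2/2$ by D'Achille, Mattesini and Trevisan \cite{DMT}; both papers work on the cube. Goldman, Koch and Trevisan \cite[Theorem 1.1]{GKT} then covered all $p\ge2$, with the bound $CL^{2-d}(\log L)^{2(p-1)(1+1/d)}$. Theorem \ref{thm:concentration} contains their result. We do not claim that the rate $L^{2-d}$ is sharp. For quadratic transport to the Lebesgue measure, the exact order of the variance was found by Feng and Mordant \cite{FM} and Feng \cite{Feng}, and it is smaller.

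Both \cite{DMT} and \cite{GKT} use the Poincar\'e inequality, and therefore have to control the moment of order $2p-2$ of the optimal displacement. We resample a point instead of moving it infinitesimally. The change in cost is then controlled by the \emph{oscillation} of the Kantorovich potentials $u,v$, which is much easier to estimate than their gradient. Indeed, $v(y)\ge u(x)$ for matched pairs, so that $v$ dominates $u$ in distribution, whereas $v(y)\le u(x)+O(1)$ for nearby pairs. A function with nonnegative integral and small positive part is small in $L^1$. Hence every truncation of $v$ is almost invariant under unit translations, and isoperimetry shows that the oscillation is $O(L)$ (Proposition \ref{prop:osc}).

The closest precedent we know is in the mean-field assignment problem, where Talagrand \cite[Section 10]{Tal} and Frieze and Sorkin \cite{FS} use expansion to find cheap alternating paths. The truncations are those of De Giorgi, and we obtain isoperimetry by averaging over translations, as Coulhon and Saloff-Coste do in \cite{CSC}. The Efron--Stein inequality was combined with dual potentials by del Barrio and Loubes \cite{dBL}, and also in \cite{Feng}.

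Although Theorem \ref{thm:concentration} does not require moments of the displacement, the potentials also give a short route to them.

\begin{theorem}\label{thm:moments}
For $d\ge3$, $p>1$ and $q\ge1$ there is $C=C(d,p,q)$ such that, whenever $L\ge2$ and $L^d\in\N$, an optimal coupling $\pi_p$ for $W_p(\lambda,\mu)$ satisfies
\[
\EE\Big[\frac1{L^d}\int|x-y|^q\,d\pi_p\Big]^{1/q}\le C .
\]
\end{theorem}

For $p\ge2$, and with $C(\log L)^{1+1/d}$ on the right, this is \cite[Theorem 1.2]{GKT}. The bound without logarithm was conjectured in \cite{DMT} on the cube, to which our proof extends for $p>1$ (Remark \ref{rem:cube}). It comes from a deterministic inequality. For any two measures $\lambda,\mu$ of mass $L^d$ on $\T_L$, set
\[
\Dat_q=\frac1{L^d}\big(W_q^q(\lambda,dx)+W_q^q(\mu,dx)\big).
\]

\begin{theorem}\label{thm:CZ}
For $d\ge3$ and $1<p<q<\infty$ there is $C=C(d,p,q)$ with the following property. If $L>0$, if $\lambda,\mu$ are measures of mass $L^d$ on $\T_L$, and if $\pi$ is optimal for $W_p(\lambda,\mu)$, then
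\[
\frac1{L^d}\int|x-y|^q\,d\pi\le C\,\Dat_q .
\]
\end{theorem}

Like \cite{GKT}, we rely here on harmonic approximation, an idea introduced in optimal transport by Goldman and Otto \cite{GO}, developed in \cite{GHO}, and extended to $p$-costs by Koch \cite{Koch}. We insert it into the covering argument of Caffarelli and Peral \cite{CP} rather than into an excess decay iteration. No constant displacement then has to be subtracted, so the shifted costs of \cite{GKT} do not appear. Moreover, we prove the approximation by compactness from the Hopf--Lax formula, whose use in matching goes back to \cite{AST}, and we construct no competitor. This avoids boundary fluxes and Neumann problems, and the only regularity result needed is the interior gradient bound for $p'$-harmonic functions. The stopping radii follow Acerbi and Mingione \cite{AM}, and the maximal function is a variant of the coarsened ones used in homogenization \cite{AD,KS}. We neither use nor reprove the local regularity statement \cite[Theorem 1.3]{GKT}.

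For both random results, the only fact needed about the size of matching costs is the classical bound $\EE\Dat_q\le C$. In particular, no tail estimates are required.

Section \ref{sec:prelim} recalls duality and this bound. Theorem \ref{thm:concentration} is proved in Section \ref{sec:concentration}. Section \ref{sec:higher}, which is independent of Section \ref{sec:concentration}, contains the proofs of Theorems \ref{thm:CZ} and \ref{thm:moments}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation}
We write $A\les B$ if $A\le CB$ with $C$ depending only on $d$, $p$ and, where it appears, $q$. Balls $B_R(x)$ are open metric balls of $\T_L$, and $B_R=B_R(0)$. Integrals and norms refer to the Lebesgue measure $dx$, of total mass $L^d$, unless another measure is indicated. Averages are denoted by $\fint$. We set $c(x)=|x|^p/p$ and, for $p>1$, $p'=p/(p-1)$ and $c^*(\xi)=|\xi|^{p'}/p'$.

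\subsection{Optimal transport}
Let $\lambda,\mu$ have mass $L^d$ and let $\pi$ be optimal for $W_p(\lambda,\mu)$. By Kantorovich duality \cite[Chapter 1]{San}, there are Lipschitz functions $u,v$ on $\T_L$, the \emph{potentials}, such that
\begin{equation}\label{eq:dual}
v(y)-u(x)\le c(y-x)\quad\text{for all }x,y,\qquad\text{with equality on }\spt\pi .
\end{equation}
For $q>1$, the optimal transports for $W_q$ from $dx$ to $\lambda$ and to $\mu$ are given by maps $S$ and $T$, see \cite{McC}. Thus $S_\#dx=\lambda$, $T_\#dx=\mu$ and
\begin{equation}\label{eq:ST}
\int\big(|Sz-z|^q+|Tz-z|^q\big)\,dz=L^d\,\Dat_q .
\end{equation}

\subsection{Moment bound}
The next lemma is well known, see for instance \cite{GT}. For completeness we recall its proof by the method of \cite{AST,Led}.

\begin{lemma}\label{lem:moment}
For the random measures of Section \ref{sec:intro} and every $q\ge2$, we have $\EE\Dat_q\les1$.
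\end{lemma}
\begin{proof}
Let $\theta=\one_{B_1}/|B_1|$, so that $W_q^q(\lambda,\lambda*\theta)\le n$. Let $k=\nabla\mathcal G*\theta$, where $\Delta\mathcal G=\delta_0-1/n$ on $\T_L$. Then $\int k=0$, $|k(x)|\les(1+|x|)^{1-d}$, and $\xi=\sum_ik(\cdot-X_i)$ has divergence $\lambda*\theta-1$. The Benamou--Brenier formula \cite[Theorem 5.28]{San}, with density $t^q+(1-t^q)\lambda*\theta\ge t^q$ and flux $qt^{q-1}\xi$, gives $W_q^q(\lambda*\theta,dx)\le q^q\int|\xi|^q$. By Rosenthal's inequality for sums of independent centred variables,
\[
\EE|\xi(x)|^q\les\int|k|^q+\Big(\int|k|^2\Big)^{q/2}\les1,
\]
because $2(d-1)>d$. The same applies to $\mu$.
\end{proof}

\section{The concentration result}\label{sec:concentration}

\subsection{The deterministic input}

\begin{proposition}\label{prop:osc}
Let $p\ge1$ and $n=L^d\ge2$. Let $\lambda=\sum_{i=1}^n\delta_{X_i}$ and $\mu=\sum_{j=1}^n\delta_{Y_j}$ for arbitrary points of $\T_L$, and let $u,v$ satisfy \eqref{eq:dual}. Then
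\[
\max_jv(Y_j)-\min_iu(X_i)\les L\,(1+\Dat_{2dp})^{\frac1{2d}} .
\]
\end{proposition}

\begin{proof}
Take $S,T$ as in \eqref{eq:ST} with $q=2dp$, and put $U=u\circ S$ and $V=v\circ T$. For $h\in\R^d$ with $|h|\le1$, \eqref{eq:dual} gives
\[
V(z+h)-U(z)\le\big(|T(z+h)-(z+h)|+1+|z-Sz|\big)^p .
\]
Hence, for a suitable $C=C(d,p)$,
\begin{equation}\label{eq:K}
\big\|(V(\cdot+h)-U)_+\big\|_{L^{2d}}\le K:=CL^{\frac12}(1+\Dat_{2dp})^{\frac1{2d}}\qquad\text{for }|h|\le1 .
\end{equation}
Let $a_1\le\dots\le a_n$ be the values $u(X_i)$, let $b_1\ge\dots\ge b_n$ be the values $v(Y_j)$, and let $m=\lfloor n/2\rfloor+1$. We have to show that $b_1-a_1\les KL^{1/2}$.

\step{1}{Truncations are almost translation invariant.} Fix $2\le k\le m$ and set
\[
\gamma=b_{\lceil k/2\rceil}-b_k,\qquad G(t)=\min\{(t-b_k)_+,\gamma\},\qquad\Phi=G(V).
\]
Since $T_\#dx=\mu$,
\begin{equation}\label{eq:levels}
|\{\Phi>0\}|\le k-1\qquad\text{and}\qquad|\{\Phi=\gamma\}|\ge k/2 .
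\end{equation}
The function $G$ is nondecreasing and $v(y)\ge u(x)$ on $\spt\pi$, so
\[
\int\big(\Phi(z+h)-G(U(z))\big)\,dz=\int\big(G(v(y))-G(u(x))\big)\,d\pi\ge0 .
\]
The $L^1$ norm of $\Phi(\cdot+h)-G(U)$ is therefore at most twice that of its positive part. This positive part is at most $(V(\cdot+h)-U)_+$, and it vanishes where $\Phi(\cdot+h)=0$. By H\"older's inequality, \eqref{eq:K} and \eqref{eq:levels},
\[
\|\Phi(\cdot+h)-G(U)\|_{L^1}\le2Kk^{1-\frac1{2d}}\qquad\text{for }|h|\le1 .
\]
Comparing with the case $h=0$, and cutting a long translation into steps of length at most one, we get
\begin{equation}\label{eq:translation}
\|\Phi(\cdot+h)-\Phi\|_{L^1}\le4(1+|h|)Kk^{1-\frac1{2d}}\qquad\text{for all }h\in\R^d .
\end{equation}

\step{2}{Averaging over translations.} Let $Q$ be the cube centred at the origin of volume $2(k-1)$. This volume is at most $n$, so $Q$ embeds in $\T_L$. By \eqref{eq:levels}, for each $z$ we have $\Phi(z+h)=0$ for at least half of the $h\in Q$. Integrating over $z\in\{\Phi=\gamma\}$ and using \eqref{eq:translation},
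\[
\frac{k\gamma}4\le\fint_Q\|\Phi(\cdot+h)-\Phi\|_{L^1}\,dh\les k^{\frac1d}\,Kk^{1-\frac1{2d}} .
\]
That is, $b_{\lceil k/2\rceil}-b_k\les Kk^{1/(2d)}$. Start from $k=m$ and repeatedly replace $k$ by $\lceil k/2\rceil\le2k/3$ until $k=1$. Summing the geometric series gives
\[
b_1-b_m\les Kn^{\frac1{2d}}=KL^{\frac12}.
\]

\step{3}{Conclusion.} The same argument for $(\mu,\lambda,-v,-u)$ in place of $(\lambda,\mu,u,v)$ gives $a_m-a_1\les KL^{1/2}$. Finally, $\{V\ge b_m\}\cap\{U\le a_m\}$ has measure at least $2m-n\ge1$, so \eqref{eq:K} with $h=0$ gives $b_m-a_m\le K$. Adding the three bounds proves the claim.
\end{proof}

\subsection{Resampling one point}

\begin{proof}[Proof of Theorem \ref{thm:concentration}]
Let $Z=nF_{L,p}/p$. By \eqref{eq:dual}, $Z=\sum_jv(Y_j)-\sum_iu(X_i)$. Let $Z'$ be the value of $Z$ after $X_i$ is replaced by any other point, and let $Y_j$ be the partner of that point in a new optimal matching. Discarding the cost of this pair and applying \eqref{eq:dual} to the other $n-1$ pairs, we find $Z'\ge Z-v(Y_j)+u(X_i)$. By Proposition \ref{prop:osc},
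\[
(Z-Z')_+\les L(1+\Dat_{2dp})^{\frac1{2d}},
\]
where $\Dat_{2dp}$ refers to the original points. By symmetry, the same holds if one of the $Y_j$ is replaced.

The Efron--Stein inequality \cite[Theorem 3.1]{BLM} states that $\Var(Z)\le\sum_{l=1}^{2n}\EE(Z-Z'_l)_+^2$, where $Z'_l$ is obtained by replacing the $l$-th variable by an independent copy. With Lemma \ref{lem:moment} it yields
\[
\Var(Z)\les nL^2\,\EE\big[(1+\Dat_{2dp})^{\frac1d}\big]\les nL^2 .
\]
Thus $\Var(F_{L,p})\les L^2/n=L^{2-d}$, and the tail bound is Chebyshev's inequality.
\end{proof}

\section{Higher integrability of the displacement}\label{sec:higher}

We now work in the setting of Theorem \ref{thm:CZ}, with $u$ as in \eqref{eq:dual} and $S,T$ as in \eqref{eq:ST}.

\subsection{Energy and data}
Let $u_0=u$ and $u_t(y)=\min_x\{u(x)+t^{1-p}c(y-x)\}$ for $t>0$. We use the standard properties of this Hopf--Lax formula \cite[Chapter 1]{CS}: the function $(t,y)\mapsto u_t(y)$ is Lipschitz, it solves $\partial_tu_t+c^*(\nabla u_t)=0$ almost everywhere, and
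\begin{equation}\label{eq:HL}
u_t(y)-u_s(x)\le(t-s)^{1-p}c(y-x)\qquad\text{for }0\le s<t .
\end{equation}
By \eqref{eq:dual} we have $u_1\ge v$, and so $u_1(y)-u_0(x)=c(y-x)$ on $\spt\pi$.

Given $\eps\in(0,\frac14]$, to be chosen later, define the energy density $e$, the data density $g$ and their weighted sum $f$ by
\begin{gather*}
e=u_\eps-u_{1-\eps}=\int_\eps^{1-\eps}c^*(\nabla u_t)\,dt,\\
g(z)=|Sz-z|^p+|Tz-z|^p,\qquad f=e+\eps^{-p}g .
\end{gather*}
These functions are nonnegative and bounded. Implicit constants will not depend on $\eps$.

By gluing, there is a coupling $\Gamma$ of $dx$ with itself whose image under $(z,z')\mapsto(Sz,Tz')$ is $\pi$. We set
\[
\rho=\rho(z,z')=\max\{|z-Sz|,\,|Sz-Tz'|,\,|Tz'-z'|\},
\]
so that $|z-z'|\le3\rho$. The second estimate below is a version of the usual midpoint argument for $L^\infty$ bounds, compare \cite[Lemma 2.3]{DMT}.

\begin{lemma}\label{lem:pairs}
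For $\Gamma$-a.e.\ $(z,z')$,
\begin{align}
(1+2\eps)^{1-p}c(z'-z)&\le u_{1-\eps}(z')-u_\eps(z)+2\eps^{1-p}\big(g(z)+g(z')\big),\label{eq:almost}\\
\rho^{d+p}&\les\int_{B_{3\rho}(z)\cap B_{3\rho}(z')}f .\label{eq:long}
\end{align}
Moreover, $\int f\le2\eps^{-p}\int g$.
\end{lemma}

\begin{proof}
Write $x=Sz$, $y=Tz'$ and $E=\eps^{1-p}(c(z-x)+c(y-z'))$. We may assume $(x,y)\in\spt\pi$. The triangle inequality and the convexity of $t^p$ give $(1+2\eps)^{1-p}c(z'-z)\le c(y-x)+E$, while \eqref{eq:HL} gives
\[
c(y-x)=u_1(y)-u_0(x)\le u_{1-\eps}(z')-u_\eps(z)+E .
\]
This proves \eqref{eq:almost}. Integrating it against $\Gamma$ yields $\int e\le4\eps^{1-p}\int g\le\eps^{-p}\int g$, which is the last claim.

Since $p>1$, we can fix $\kappa=\kappa(p)\in(0,\frac14)$ such that
\[
\vartheta:=2\big(\tfrac43\big)^{p-1}\big(\tfrac12+2\kappa\big)^p<1 .
\]
Let $B$ be the ball of radius $\kappa\rho$ about the midpoint of the longest of the geodesic segments $[z,x]$, $[x,y]$, $[y,z']$. It lies in $B_{3\rho}(z)\cap B_{3\rho}(z')$ and $|B|\ges\rho^d$, so it suffices to show that $f(\omega)\ges\rho^p$ for a.e.\ $\omega\in B$.

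If the longest segment is $[x,y]$, apply \eqref{eq:HL} to $u_1(y)-u_\eps(\omega)$ and to $u_{1-\eps}(\omega)-u_0(x)$. Adding the two inequalities,
\[
e(\omega)\ge c(y-x)-(1-\eps)^{1-p}\big(c(y-\omega)+c(\omega-x)\big)\ge(1-\vartheta)\rho^p/p .
\]
If it is $[z,x]$, we use the cyclical monotonicity of $S$: for $z,\omega$ outside a null set,
\[
\rho^q=|z-Sz|^q\le|z-S\omega|^q+|\omega-Sz|^q .
\]
If $|S\omega-\omega|\le\kappa\rho$, the right-hand side is at most $2(\frac12+2\kappa)^q\rho^q<\rho^q$, which is impossible. Hence $g(\omega)\ge(\kappa\rho)^p$. The case of $[y,z']$ is the same with $T$ in place of $S$.
\end{proof}

\subsection{Harmonic approximation}
We recall the classical interior gradient bound \cite{DiB,Lew}. There is $C_0=C_0(d,p)$ such that every weak solution $H\in W^{1,p'}(B_1)$ of $\nabla\cdot(|\nabla H|^{p'-2}\nabla H)=0$ in the Euclidean unit ball satisfies
\begin{equation}\label{eq:lip}
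\sup_{B_{1/2}}c^*(\nabla H)\le C_0\fint_{B_1}c^*(\nabla H).
\end{equation}

\begin{proposition}\label{prop:harm}
For every $\delta>0$ there is $\eps=\eps(\delta,d,p,q)\in(0,\frac14]$ with the following property. If $R\le L/4$, $0<\Lambda\le(\eps R)^p$ and $\fint_{B_r(z_0)}f\le\Lambda$ for all $r\ge R$, then
\[
\fint_{B_{R/2}(z_0)}(e-C_0\Lambda)_+\le\delta\Lambda .
\]
\end{proposition}

\begin{proof}
Otherwise, for some $\delta$, there is a sequence of counterexamples with $\eps\to0$. We omit the index and pass to subsequences freely; limits and $o(1)$ refer to this sequence. By translation and scaling we may assume $z_0=0$, $R=1$ and $L\ge4$, so that $B_2$ is identified with a Euclidean ball. Write $\Lambda=\tau^p$, where $\tau\le\eps$. We will find $H$ as in \eqref{eq:lip} such that
\begin{equation}\label{eq:goal}
\fint_{B_1}c^*(\nabla H)\le1\qquad\text{and}\qquad\tau^{-p}e\to c^*(\nabla H)\quad\text{in }L^1(B_{1/2}).
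\end{equation}
Then $\fint_{B_{1/2}}(\tau^{-p}e-C_0)_+\to0$, a contradiction.

\step{1}{Compactness.} If $z$ or $z'$ lies in $B_1$, then \eqref{eq:long} and the hypothesis with $r=1+3\rho$ give $\rho^{d+p}\les\tau^p(1+\rho)^d$. Hence
\begin{equation}\label{eq:short}
|z'-z|=o(1)\quad\text{uniformly for $\Gamma$-a.e.\ $(z,z')$ with $z\in B_1$ or $z'\in B_1$.}
\end{equation}
For these pairs we set $w=(z'-z)/\tau\in\R^d$. We also define
\[
\xi(t,z)=\tau^{1-p}\,\one_{(\eps,1-\eps)}(t)\nabla u_t(z),\qquad\phi=\tau^{1-p}\fint_\eps^{1-\eps}u_t\,dt,
\]
and add a constant to $u$ so that $\int_{B_1}\phi=0$. The function $\int_0^1c^*(\xi)\,dt=\tau^{-p}e$ has average at most one on $B_1$. So $\xi$ is bounded in $L^{p'}((0,1)\times B_1)$ and $\phi$ is bounded in $W^{1,p'}(B_1)$. By Rellich's theorem, $\phi\to H$ in $L^{p'}(B_1)$ for some $H\in W^{1,p'}(B_1)$.

Since $u_t$ is nonincreasing in $t$, we have $|\tau^{1-p}u_t-\phi|\le\tau^{1-p}e$ for $t\in(\eps,1-\eps)$, and the right-hand side is $O(\tau)$ in $L^1(B_1)$. It follows that $\xi\rightharpoonup\nabla H$ weakly in $L^{p'}((0,1)\times B_1)$. Lower semicontinuity gives the first part of \eqref{eq:goal}.

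\step{2}{A local energy inequality.} The functions $a=\tau^{-p}u_\eps-\phi/\tau$ and $b=\phi/\tau-\tau^{-p}u_{1-\eps}$ are nonnegative, and $a+b=\tau^{-p}e$. Dividing \eqref{eq:almost} by $\tau^p$ gives
\begin{equation}\label{eq:pointwise}
(1+2\eps)^{1-p}c(w)+a(z)+b(z')\le\frac{\phi(z')-\phi(z)}\tau+2\eps\,\frac{f(z)+f(z')}{\tau^p}.
\end{equation}
For a function $\psi$ write
\[
\bar\psi=\frac{\psi(z)+\psi(z')}2,\qquad D\psi=\frac{\psi(z')-\psi(z)}\tau .
\]
The marginals of $\Gamma$ coincide, so $\int D\psi\,d\Gamma=0$.

Let $\eta=\chi^{p'}$, where $\chi\in C_c^\infty(B_1)$ and $0\le\chi\le1$. We multiply \eqref{eq:pointwise} by $\bar\eta$ and integrate against $\Gamma$. By \eqref{eq:short}, eventually only pairs in $B_1\times B_1$ contribute, so the last term gives $O(\eps)$. Since $a$ and $b$ are bounded in $L^1(B_1)$, \eqref{eq:short} also shows that their terms give $\int\eta(a+b)+o(1)$. Using $D(\eta\phi)=\bar\eta D\phi+\bar\phi D\eta$, we obtain
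\begin{equation}\label{eq:energy}
(1+2\eps)^{1-p}\int\bar\eta\,c(w)\,d\Gamma+\int_0^1\!\!\int\eta\,c^*(\xi)\le-\int\bar\phi\,D\eta\,d\Gamma+o(1).
\end{equation}
By the choice of $\eta$ we have $|D\eta|\le C_\chi\bar\eta^{1/p}|w|$, and so
\[
\Big|\int\bar\phi\,D\eta\,d\Gamma\Big|\le C_\chi\|\phi\|_{L^{p'}(B_1)}\Big(\int\bar\eta\,|w|^p\,d\Gamma\Big)^{1/p}.
\]
Thus \eqref{eq:energy} shows that $\int\bar\eta|w|^pd\Gamma$ is bounded. As $\chi$ is arbitrary,
\begin{equation}\label{eq:wbound}
\int_{\{z\in B_r\}}|w|^p\,d\Gamma=O(1)\qquad\text{for each }r<1 .
\end{equation}

\step{3}{The limiting flux.} For $z\in B_1$, let $J(z)$ be the conditional mean of $w$ given $z$ under $\Gamma$. By \eqref{eq:wbound} and Jensen's inequality, we may assume that $J\rightharpoonup j$ weakly in $L^p_{\rm loc}(B_1)$.

Let $\zeta\in C_c^1(B_1)$, and choose $r<1$ with $\spt\zeta\subset B_r$. By \eqref{eq:short}, eventually $D\zeta=0$ for $z\notin B_r$, while $D\zeta=\nabla\zeta(z)\cdot w+o(1)|w|$ for $z\in B_r$. Together with \eqref{eq:wbound}, this gives
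\begin{equation}\label{eq:flux}
\int\bar\psi\,D\zeta\,d\Gamma\to\int\psi\,\nabla\zeta\cdot j\qquad\text{for all }\psi\in C(\overline{B_1}).
\end{equation}
Taking $\psi=1$ shows that $\nabla\cdot j=0$ in $B_1$. By H\"older's inequality and \eqref{eq:wbound}, both sides of \eqref{eq:flux} are linear functionals of $\psi\in L^{p'}(B_1)$ with uniformly bounded norms. Since $\phi\to H$ in that space, approximating $H$ by continuous functions yields
\[
-\int\bar\phi\,D\eta\,d\Gamma\to-\int H\,\nabla\eta\cdot j=\int\eta\,\nabla H\cdot j .
\]
The last equality is $\nabla\cdot j=0$ tested with $\eta H$.

\step{4}{Conclusion.} By \eqref{eq:short}, \eqref{eq:wbound}, Jensen's inequality and lower semicontinuity,
\[
\liminf\int\bar\eta\,c(w)\,d\Gamma\ge\liminf\int\eta\,c(J)\ge\int\eta\,c(j).
\]
Lower semicontinuity, \eqref{eq:energy} and Young's inequality now give
\begin{align*}
\int\eta\,c^*(\nabla H)&\le\liminf\int_0^1\!\!\int\eta\,c^*(\xi)\le\limsup\int_0^1\!\!\int\eta\,c^*(\xi)\\
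&\le\int\eta\,\big(\nabla H\cdot j-c(j)\big)\le\int\eta\,c^*(\nabla H).
\end{align*}
So equality holds throughout, for every $\chi$. Equality in Young's inequality means that $j=|\nabla H|^{p'-2}\nabla H$, and hence $H$ is $p'$-harmonic in $B_1$. Moreover, $\xi$ converges weakly to $\nabla H$ in the uniformly convex space $L^{p'}(\eta\,dt\,dz)$, and the norms converge. The convergence is therefore strong. Choosing $\chi=1$ on $B_{1/2}$ gives the second part of \eqref{eq:goal}.
\end{proof}

\subsection{The covering argument}

\begin{proof}[Proof of Theorem \ref{thm:CZ}]
Let $\delta>0$, to be fixed in Step 2, and take $\eps$ from Proposition \ref{prop:harm}. That proposition applies only to balls which are large compared with the level $\Lambda$. We build this restriction into the maximal function:
\[
\M(z)=\sup_{R>0}\ \min\Big\{\fint_{B_R(z)}f,\ (\eps R)^p\Big\}.
\]
This function is bounded because $f$ is. It still controls the displacement, since $R=3\rho$ and \eqref{eq:long} give $\M(z)\ges\eps^p\rho^p\ge\eps^p|Sz-Tz'|^p$ for $\Gamma$-a.e.\ $(z,z')$. With $s=q/p>1$, we thus have
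\begin{equation}\label{eq:reduction}
\int|x-y|^q\,d\pi\les\eps^{-q}\int\M^s .
\end{equation}

\step{1}{Level sets.} Let $\Lambda_0=|B_{L/40}|^{-1}\int f$ and $\Lambda>\Lambda_0$. Call $B_R(z)$ \emph{heavy} if $\fint_{B_R(z)}f\ge\Lambda$ and $(\eps R)^p\ge\Lambda$. Heavy balls have radius less than $L/40$. By continuity in $R$, each of them lies in a largest heavy ball with the same centre. Among these largest balls, Vitali's lemma selects disjoint ones $B^i=B_{R_i}(z_i)$ such that $A=\bigcup_iB_{5R_i}(z_i)$ contains every heavy ball.

For $z\in B^i$ we have $B_{2R_i}(z)\supset B^i$, and so $\M(z)\ge2^{-d}\Lambda$. By the maximality of $R_i$, Proposition \ref{prop:harm} applies at $z_i$ with $R=10R_i$. Therefore
\begin{equation}\label{eq:onA}
\int_A(e-C_0\Lambda)_+\le5^d\delta\Lambda\sum_i|B^i|\le5^d\delta\Lambda\,|\{\M\ge2^{-d}\Lambda\}| .
\end{equation}
If $\M(z)>(C_0+2)\Lambda$, then $f$ has average greater than $(C_0+2)\Lambda$ on some heavy ball centred at $z$. This ball lies in $A$, so the function
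\[
\one_A\,(e-C_0\Lambda)_++(\eps^{-p}g-\Lambda)_+
\]
has average greater than $\Lambda$ on it. The Hardy--Littlewood weak $(1,1)$ inequality and \eqref{eq:onA} give
\begin{equation}\label{eq:goodlambda}
|\{\M>(C_0+2)\Lambda\}|\les\delta\,|\{\M\ge2^{-d}\Lambda\}|+\frac1\Lambda\int(\eps^{-p}g-\Lambda)_+ .
\end{equation}

\step{2}{Integration.} Multiply \eqref{eq:goodlambda} by $\Lambda^{s-1}$ and integrate over $\Lambda>\Lambda_0$. For $\Lambda\le\Lambda_0$, bound its left-hand side by $L^d$. Since $s>1$, we get
\[
\int\M^s\les\delta\int\M^s+\eps^{-q}\int g^s+L^d\Lambda_0^s ,
\]
with a constant independent of $\delta$ and $\eps$. By the last claim of Lemma \ref{lem:pairs} and Jensen's inequality, $L^d\Lambda_0^s\les\eps^{-q}\int g^s$. By \eqref{eq:ST}, $\int g^s\les L^d\Dat_q$. We now fix $\delta=\delta(d,p,q)$ so small that the first term can be absorbed. This fixes $\eps=\eps(d,p,q)$, and \eqref{eq:reduction} concludes the proof.
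\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:moments}]
By H\"older's inequality we may assume $q>\max\{p,2\}$. Take expectations in Theorem \ref{thm:CZ} and apply Lemma \ref{lem:moment}.
\end{proof}

\begin{remark}\label{rem:cube}
Theorem \ref{thm:CZ} also holds on the cube $[0,L]^d$ with the Euclidean distance. Indeed, reflect $\lambda$, $\mu$ and $\pi$ into the $2^d$ copies of the cube that tile $\T_{2L}$. The reflected plan is optimal, because the folding map $\T_{2L}\to[0,L]^d$ is $1$-Lipschitz and is an isometry on each copy. Reflection does not increase $\Dat_q$. For uniform points on the cube we have $\EE W_q^q(\lambda,dx)\le\EE W_q^q(\lambda,\mu)\les n$, by convexity and \cite[Theorem 1.1]{GT}. This proves \cite[Conjecture 1.1]{DMT} as stated there for every $p>1$. The case $p=1$ of the conjecture is not covered.
\end{remark}

\end{document}
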